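\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,longtable,fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Definition}{Definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\car}{char}

\title{Maximal $p$-extensions, product formulas and absolute Galois groups}
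\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the maximal pro-$p$ Galois group of an infinite finitely generated field of characteristic different from $p$ is never isomorphic to an absolute Galois group. The same holds for $\C(x,y)$, and for every function field of transcendence degree at least two containing a primitive $p$-th root of unity.

The proofs rest on a new necessary condition for a pro-$p$ group to be an absolute Galois group: its inertial elements, which are defined in terms of the group alone, satisfy no product formula.

We also give a formally real Pythagorean field whose maximal pro-$2$ Galois group is not an absolute Galois group, which cannot happen in finite type. Finally, over global fields containing a primitive $p$-th root of unity, we show that solvability of embedding problems of $p$-groups does not descend along extensions of degree prime to $p$.
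\end{abstract}

\maketitle

It is not known which profinite groups are absolute Galois groups of fields. Let us call such groups \emph{absolute}. Closed subgroups of absolute groups are absolute, so the problem is usually studied one prime at a time. Two classes of pro-$p$ groups then appear. The class $\cA_p$ consists of the absolute pro-$p$ groups. The class $\cM_p$ consists of the maximal pro-$p$ Galois groups $G_F(p)$ of the fields $F$ which contain a primitive $p$-th root of unity $\zeta_p$ or have characteristic $p$. One has $\cA_p\subset\cM_p$.

The standard restrictions on $\cA_p$ hold on all of $\cM_p$. This is so for the Artin--Schreier theorem \cite{Becker}, the norm residue theorem \cite{Voevodsky}, the Galois module conditions of \cite{BLMS} and the Kummerian property \cite{EQ}. The Koszul and Massey vanishing properties are also studied on $\cM_p$. Hamza, Maire, Min\'a\v{c} and T\^an \cite{HMMT} found a pro-$2$ group which has these two properties and the kernel unipotent property, but lies outside $\cM_2$. They also gave presentations of the groups $G_F(2)$ for formally real Pythagorean fields of finite type. All of the latter groups lie in $\cA_2$. Indeed, they are built from $\Z/2\Z$ by free pro-$2$ products and certain semi-direct products \cite{Minac}, and these operations preserve $\cA_2$ (see \cite{EH,KoProducts}).

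At $p=2$ the two classes were separated very recently. Min\'a\v{c}, T\^an and Tho \cite[Corollary 1.5]{MTT} proved that $G_{\Q_2}(2)$ is not absolute. Hence neither is $G_\Q(2)$, which contains it. Their result belongs to dyadic arithmetic, and builds on the recovery of a $2$-adic valuation in \cite{KS}. We know of no earlier example for odd $p$. Nor do we know one coming from a field of positive characteristic, a field containing an algebraically closed field, or a Pythagorean field.

This paper gives examples of all these kinds, and decides the question for all finitely generated fields. The obstruction is global and involves only tame ramification.

\subsection*{Inertial elements}
For a pro-$p$ group $G$ we write $\overline G$ for its Frattini quotient, and $\overline C(\tau)$ for the image in $\overline G$ of the centralizer of an element $\tau$.

\begin{Definition}
An element $\tau$ of a pro-$p$ group $G$ is \emph{inertial} if $I=\langle\tau\rangle$ is isomorphic to $\Z_p$ and is a normal subgroup of a subgroup $D$ of $G$ such that
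\begin{enumerate}
\item[$(i)$] $D/I$ is infinite;
\item[$(ii)$] every abelian normal subgroup of $D$ is contained in $I$.
\end{enumerate}
We call $D$ a \emph{witness} for $\tau$. A family $(\tau_i)$ is \emph{null} if each character $\chi\colon G\to\F_p$ vanishes on all but finitely many $\tau_i$.
\end{Definition}

The model is a generator of the inertia group of a tame place of a global field, with the decomposition group as witness. By a \emph{product formula} we mean a relation $\sum_i\overline{\tau_i}=0$ in $\overline G$ satisfied by a null family. In Galois groups, such relations come from the degree of a divisor or from Artin reciprocity.

\subsection*{Our results}

\begin{Theorem}[Section \ref{sec fg}]\label{main}
Let $p$ be a prime.
\begin{enumerate}
\item[$(i)$] If $F$ is a finitely generated field, then $G_F(p)$ is absolute if and only if $F$ is finite or has characteristic $p$.
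\item[$(ii)$] If $F$ is finitely generated of transcendence degree at least $2$ over a subfield, $\car F\neq p$ and $\zeta_p\in F$, then $G_F(p)$ is not absolute.
\end{enumerate}
\end{Theorem}

So the groups $G_\Q(p)$, $G_{\F_q(t)}(p)$ for $p\nmid q$, and $G_{\C(x,y)}(p)$ embed in no absolute Galois group. In particular $\cA_p\ne\cM_p$ for every $p$, and no list of properties valid on $\cM_p$ can characterize $\cA_p$. For instance, if $F$ is a number field containing $\zeta_p$, then $G_F(p)$ has Koszul cohomology \cite{Positselski} and the Massey vanishing property \cite{HW}, yet it is not absolute. Our results do not bear on the Koszul and Massey vanishing conjectures themselves.

Theorem \ref{main} follows from an approximation property of absolute groups.

\begin{Theorem}[Theorem \ref{approx}]\label{obstruction}
Let $G$ be an absolute pro-$p$ group and $(\tau_i)_{i\in J}$ a null family of inertial elements. Let $0\in J$ be an index such that $\overline{\tau_0}\neq0$ and $\overline C(\tau_0)\cap\overline C(\tau_i)=0$ for all $i\neq0$. Then there is a character $\chi\colon G\to\F_p$ with $\chi(\tau_0)\neq0$ and $\chi(\tau_i)=0$ for all $i\ne0$. In particular, the family satisfies no product formula.
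\end{Theorem}

The proof has two parts. The first turns inertial elements into valuations. It is a known application of the theory of rigid elements \cite{EK,EN,KoEncoding}, and the idea of transporting local data along an abstract isomorphism goes back to Neukirch. The second part is the new one. If $G_K$ is a pro-$p$ group, then $x^2-x=t$ (for $p$ odd) or $x^3-x=t$ (for $p=2$) is solvable in $K$ for every $t$, and a solution separates the zeros of $t$ from its poles. The closest earlier argument we know is the theorem of Neukirch and Koenigsmann \cite{KoProducts}, which uses approximation to produce large Galois groups over non-henselian fields. It excludes precisely the case where all decomposition groups are pro-$p$.

A variant with orderings shows that the finite type hypothesis in the Pythagorean statement recalled above is necessary.

\begin{Theorem}[Section \ref{sec pyt}]\label{pyt}
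Let $F$ be the Pythagorean closure of $\Q(t)$. Then $G_F(2)$ is not absolute.
\end{Theorem}

We conclude by showing that, over a global field, a finite embedding problem already distinguishes $G_F(p)$ from a Sylow subgroup of $G_F$.

\begin{Theorem}[Section \ref{sec emb}]\label{emb}
Let $F$ be a global field with $\car F\neq p$ and $\zeta_p\in F$. There are a finite Galois extension $M/F$ and an epimorphism of finite $p$-groups $H\to\Gal(M/F)$ with the following property. The map $G_F\to\Gal(M/F)$ does not lift to $H$, but its restriction to $G_{F'}$ does, for some finite extension $F'/F$ of degree prime to $p$.
\end{Theorem}

This may be compared with Florence's homogeneous spaces which have a zero-cycle of degree one and no rational point \cite{Florence}.

\section*{List of notations}
Subgroups of profinite groups are closed, and homomorphisms are continuous. Discrete valuations have value group $\Z$.

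\renewcommand{\arraystretch}{1.2}
\begin{longtable}{|p{0.2\textwidth}|p{0.73\textwidth}|}
\hline
\textbf{Symbol} & \textbf{Meaning}\\ \hline
$G_F$, $F(p)$, $G_F(p)$ & The absolute Galois group of $F$, the maximal $p$-extension of $F$, and $\Gal(F(p)/F)$.\\ \hline
$H^1(G)$ & The group $\Hom(G,\F_p)$ of characters of $G$.\\ \hline
$\overline G$, $\overline g$, $\overline D$ & The Frattini quotient of a pro-$p$ group $G$, written additively, and the images in it of an element $g$ and of a subgroup $D$.\\ \hline
$C(\tau)$, $\overline C(\tau)$ & The centralizer of $\tau$ in $G$, and its image in $\overline G$.\\ \hline
$\langle g,x\rangle$ & The Kummer pairing, for $\zeta_p\in F$: $g(\sqrt[p]{x})=\zeta_p^{\langle g,x\rangle}\sqrt[p]{x}$. It identifies $H^1(G_F(p))$ with $F^\times/F^{\times p}$, and $\overline{G_F(p)}$ with $\Hom(F^\times,\F_p)$.\\ \hline
$F_v$, $D_v$, $I_v$ & A henselization of $F$ at $v$, and the corresponding decomposition and inertia groups in $G_F(p)$.\\ \hline
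\end{longtable}

\section{Introductory results on inertial elements}
We first show that inertial elements of absolute groups come from valuations. We then find inertial elements in the groups $G_F(p)$.

\subsection{Inertial elements of absolute groups}
Let $K$ be a field of characteristic different from $p$ such that $G=G_K$ is a pro-$p$ group. Then $\zeta_p\in K$, because $[K(\zeta_p):K]$ divides $p-1$. Let $w$ be a valuation of $K^{\sep}$ with residue characteristic different from $p$, and let $T_w\subset G$ be its inertia group. There is no wild inertia, since $G$ is pro-$p$. Ramification theory \cite[\S 5.2 and \S 5.3]{EP} therefore gives the following.
\begin{enumerate}
\item[(R1)] The group $T_w$ is abelian. It is normal in the decomposition group of $w$, and the quotient is the absolute Galois group of the residue field of $K$.
\item[(R2)] The image of $T_w$ in $\overline G=\Hom(K^\times,\F_p)$ consists exactly of the homomorphisms which factor through $w$.
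\end{enumerate}
We use the following special case of a theorem of Koenigsmann \cite{KoEncoding}; see also \cite[Theorem 5.4.3]{EP}.

\begin{theo}\label{koenigsmann}
Let $L$ be a field such that $G_L$ is a pro-$p$ group which is neither procyclic nor isomorphic to $\Z_2\rtimes\Z/2\Z$. If $G_L$ has a non-trivial abelian normal subgroup, then $L$ has a henselian valuation whose residue characteristic is not $p$ and whose value group is not $p$-divisible.
\end{theo}

\begin{prop}\label{valuation}
Let $K$ be a field such that $G=G_K$ is a pro-$p$ group, and let $\tau\in G$ be inertial with witness $D$. Then $\car K\ne p$, and $K$ has a valuation $w$ of residue characteristic different from $p$ such that:
\begin{enumerate}
\item[$(i)$] the homomorphism $\overline\tau\colon K^\times\to\F_p$ factors through $w$;
\item[$(ii)$] every homomorphism $K^\times\to\F_p$ which factors through $w$ lies in $\overline C(\tau)$;
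\item[$(iii)$] if $D$ contains an involution, the residue field of $w$ is formally real.
\end{enumerate}
\end{prop}

\begin{proof}
Let $I=\langle\tau\rangle$, and let $L$ be the fixed field of $D$. The group $D$ is not abelian. It is not $\Z_2\rtimes\Z/2\Z$ either, since every infinite normal subgroup of that group has finite index. So Theorem \ref{koenigsmann} gives a henselian valuation $w$ of $L$, which we extend to $K^{\sep}$. Its residue characteristic is not $p$, so $\car K\neq p$.

Let $T$ be the inertia group of $w$ over $L$. By (R1) and (R2), it is a non-trivial abelian normal subgroup of $D$. Thus $T$ is an open subgroup of $I$, and $I/T$ is a finite normal subgroup of the infinite absolute group $D/T$. By Artin--Schreier theory, a non-trivial finite subgroup of an absolute group has order $2$ and is its own normalizer. Hence $T=I$.

So $\tau$ lies in the inertia group $T_w$ of $w$ over $K$. This group is abelian, hence contained in $C(\tau)$, and (R2) gives $(i)$ and $(ii)$. An involution of $D$ remains an involution in $D/I$. In that case the residue field of $L$ is formally real, and so is its subfield, the residue field of $K$.
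\end{proof}

\subsection{Inertial elements of maximal pro-$p$ Galois groups}
Let $F$ be any field. In this subsection, all valuations are discrete and have residue characteristic different from $p$. The next two statements are standard. We include the proofs because we do not assume $\zeta_p\in F$.

\begin{lemm}\label{grunwald}
For distinct valuations $v_1,\dots,v_r$ of $F$, the map $H^1(G_F)\to\bigoplus_iH^1(G_{F_{v_i}})$ is onto.
\end{lemm}

\begin{proof}
If $\zeta_p\in F$, this follows from Kummer theory, Hensel's lemma and weak approximation. In general, put $F'=F(\zeta_p)$. The degree $[F':F]$ is prime to $p$, so the corestriction $\bigoplus_{v'\mid v}H^1(G_{F'_{v'}})\to H^1(G_{F_v})$ is onto for every $v$. It is compatible with the corestriction $H^1(G_{F'})\to H^1(G_F)$, so the result for $F'$ implies the result for $F$.
\end{proof}

\begin{prop}\label{local}
Let $v$ be a valuation of $F$ with residue field $\kappa$.
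\begin{enumerate}
\item[$(i)$] We have $D_v\simeq G_{F_v}(p)\simeq I_v\rtimes G_\kappa(p)$. The group $I_v$ is $\Z_p$ with the cyclotomic action if $\zeta_p\in\kappa$, and is trivial otherwise.
\item[$(ii)$] If $v'\neq v$, then $\overline{D_v}\cap\overline{D_{v'}}=0$.
\item[$(iii)$] If $\zeta_p\in\kappa$ and $\tau$ generates $I_v$, then $\overline\tau\neq0$ and $C(\tau)\subset D_v$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ The field $F_vF(p)$ is the union of the henselizations $F_vE$ of the finite subextensions $E$ of $F(p)/F$. By Lemma \ref{grunwald}, a cyclic extension of degree $p$ of $F_vE$ is induced by such an extension of $E$, which lies in $F(p)$. So $F_vF(p)$ has no cyclic extension of degree $p$, and equals $F_v(p)$. This gives the first isomorphism. The second follows from the structure of the tame quotient of $G_{F_v}$.

$(ii)$ Let $g\in D_v$ be such that $\overline g\in\overline{D_{v'}}$. By Lemma \ref{grunwald}, every character of $D_v$ extends to a character of $G_F(p)$ which is trivial on $D_{v'}$. So every character of $D_v$ vanishes on $g$, and $\overline g=0$.

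$(iii)$ The field $F_v$ has a ramified character, and it extends to $F$. Thus $\overline\tau\neq0$. Now let $\tilde v$ be the extension of $v$ to $F(p)$ with decomposition group $D_v$, and let $g\in C(\tau)$. Then $\tau$ generates the inertia groups of both $\tilde v$ and $g\tilde v$. Suppose that these two valuations differ on a finite Galois subextension $E_1/F$. They are fixed by $\tau$, so they already differ on the fixed field $E$ of $\tau$ in $E_1$. By Lemma \ref{grunwald}, there is a character $\chi$ of $G_E(p)$ which is ramified at $\tilde v$ and trivial on the decomposition group of $g\tilde v$. The first condition gives $\chi(\tau)\neq0$ and the second gives $\chi(\tau)=0$. This contradiction shows that $g\in D_v$.
\end{proof}

\begin{lemm}\label{hilbert}
Let $\kappa$ be a Hilbertian field with $\car\kappa\ne p$ and $\zeta_p\in\kappa$. Then $G_\kappa(p)$ is infinite and has no non-trivial abelian normal subgroup.
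\end{lemm}

\begin{proof}
The group is infinite, since every $(\Z/p\Z)^n$ is a Galois group over $\kappa$. Let $A\neq1$ be a normal subgroup with fixed field $N$, and let $N'/N$ be an extension of degree $p$ inside $\kappa(p)$. By Weissauer's theorem \cite[Theorem 13.9.1]{FJ}, a proper finite separable extension of a Galois extension of a Hilbertian field is Hilbertian. So $N'$ is Hilbertian.

Adjoining to $N'(t)$ the $p$-th roots of the elements $1-\zeta_p^j\sqrt[p]{t}$, for $0\le j<p$, gives an extension with group $\Z/p\Z\wr\Z/p\Z$. Hence $N'$ has an extension with this non-abelian group. That extension lies in $\kappa(p)$, so $A$ is not abelian.
\end{proof}

\begin{lemm}\label{inertial}
Let $v$ be a valuation of $F$ whose residue field $\kappa$ contains $\zeta_p$ and is finite or Hilbertian. Then every generator of $I_v$ is inertial in $G_F(p)$, with witness $D_v$.
\end{lemm}

\begin{proof}
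The Hilbertian case follows from Lemma \ref{hilbert}. If $\kappa=\F_q$, then $D_v/I_v\simeq\Z_p$ acts faithfully on $I_v$, because $q$ has infinite order in $\Z_p^\times$. A normal subgroup containing an element $h\notin I_v$ also contains $[h,I_v]$, which is a non-trivial subgroup of $I_v$ and does not commute with $h$. So this normal subgroup is not abelian.
\end{proof}

\section{Absolute groups and product formulas}
In this section we prove Theorem \ref{obstruction} and its variant with orderings.

\subsection{Two lemmas on valuations}
For an element $\gamma$ of an ordered abelian group, $|\gamma|$ denotes $\max(\gamma,-\gamma)$.

\begin{lemm}\label{signs}
Let $w_0,w_1$ be valuations of a field $K$, with rings $\cO_0,\cO_1$. Let $\cO$ be the valuation ring generated by $\cO_0$ and $\cO_1$, and assume that its value group is $p$-divisible. Then for every $s\in K^\times$ there is $z\in K^\times$ such that $w_0(sz^p)\geq0$ and $w_1(sz^p)\le0$.
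\end{lemm}

\begin{proof}
The products $xy$ with $x\in\cO_0$ and $y\in\cO_1$ form a ring. Indeed, in a sum $xy+x'y'$ we may assume $y'/y\in\cO_0$, and the sum is then $(x+x'y'/y)y$. So this ring is $\cO$.

After multiplying $s$ by a $p$-th power, we may assume that $s\in\cO^\times$. Let $c\in\{s,s^{-1}\}$ belong to $\cO_0$, and write $c^{-1}=xy$ as above. The element $z_0=cx=y^{-1}$ satisfies
\[
w_0(z_0)\geq|w_0(s)|,\qquad w_1(z_0)\le0.
\]
By symmetry, there is $z_1$ with $w_1(z_1)\ge|w_1(s)|$ and $w_0(z_1)\le0$. We take $z=z_0/z_1$.
\end{proof}

Put $R=\{0,1\}$ if $p$ is odd and $R=\{0,1,-1\}$ if $p=2$. Let $f=\prod_{r\in R}(X-r)$. The degree of $f$ is prime to $p$.

\begin{lemm}\label{root}
Let $K$ be a field with $\car K\ne p$ such that $G_K$ is a pro-$p$ group, and let $t\in K^\times$. There is $x\in K$ with $f(x)=t$. For every valuation $w$ of residue characteristic different from $p$:
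\begin{enumerate}
\item[$(i)$] if $w(t)\le0$, the values $w(x-r)$, for $r\in R$, are all equal;
\item[$(ii)$] if $w(t)>0$, one of these values is $w(t)$ and the others are $0$.
\end{enumerate}
\end{lemm}

\begin{proof}
The irreducible factors of $f-t$ are separable. This is clear unless $0<\car K\le\deg f$, and in that case $f'=-1$. So their degrees are powers of $p$. As $\deg f$ is prime to $p$, one of them is linear.

The differences of distinct elements of $R$ are units for $w$. If $w(x)<0$, then all the $w(x-r)$ are equal and $w(t)<0$. Otherwise they are all non-negative, at most one of them is positive, and their sum is $w(t)$.
\end{proof}

\subsection{The approximation theorem}

\begin{theo}\label{approx}
Let $G$ be an absolute pro-$p$ group and $(\tau_i)_{i\in J}$ a null family of inertial elements. Assume that $\overline{\tau_0}\neq0$ and that $\overline C(\tau_0)\cap\overline C(\tau_i)=0$ for all $i\neq0$. Then there is $\chi\in H^1(G)$ such that $\chi(\tau_0)\neq0$ and $\chi(\tau_i)=0$ for all $i\ne0$.
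\end{theo}

\begin{proof}
Write $G=G_K$. Let $w_i$ be the valuation of $K$ attached to $\tau_i$ by Proposition \ref{valuation}, and let $\cO_i$ be its ring. Then $\langle\tau_i,x\rangle$ depends only on $w_i(x)$. Choose $s\in K^\times$ with $\langle\tau_0,s\rangle\neq0$. The set
\[
S=\{i\in J\setminus\{0\}\mid\langle\tau_i,s\rangle\neq0\}
\]
is finite, because the family is null. If it is empty, we take $\chi=\langle\cdot,s\rangle$. Assume that it is not.

\emph{Step 1.} Let $i\in S$, and let $\cO$ be the ring generated by $\cO_0$ and $\cO_i$. A homomorphism $K^\times\to\F_p$ which is trivial on $\cO^\times$ factors through both $w_0$ and $w_i$. By Proposition \ref{valuation}$(ii)$, it lies in $\overline C(\tau_0)\cap\overline C(\tau_i)$, so it is zero. Thus the value group of $\cO$ is $p$-divisible. Lemma \ref{signs} gives $z_i\in K^\times$ with
\[
w_0(sz_i^p)\geq0,\qquad w_i(sz_i^p)\le0.
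\]

\emph{Step 2.} A finite intersection of valuation rings of $K$ is a B\'ezout domain with fraction field $K$ \cite[Theorem 107]{Kaplansky}. Apply this to the rings $\cO_j$ with $j\in S\cup\{0\}$, and let $z$ generate the fractional ideal spanned by the $z_i$. Then $w_j(z)=\min_{i\in S}w_j(z_i)$ for each such $j$. The element $t=sz^p$ satisfies
\begin{equation}\label{goodt}
w_0(t)>0,\qquad w_i(t)\le0\ \text{ for }i\in S,\qquad \langle\tau_i,t\rangle=\langle\tau_i,s\rangle\ \text{ for }i\in J.
\end{equation}
The first inequality is strict because $\langle\tau_0,t\rangle\neq0$.

\emph{Step 3.} Choose $x\in K$ with $f(x)=t$. By Lemma \ref{root}$(ii)$, there are $r,r'\in R$ such that $w_0(x-r)=w_0(t)$ and $w_0(x-r')=0$. Put
\[
y=\frac{x-r}{x-r'}.
\]
Then $w_0(y)=w_0(t)$, so $\langle\tau_0,y\rangle\neq0$. If $i\in S$, then $w_i(y)=0$ by Lemma \ref{root}$(i)$. If $i\notin S\cup\{0\}$, then $w_i(y)\in\{0,\pm w_i(t)\}$ and $\langle\tau_i,t\rangle=0$. In both cases $\langle\tau_i,y\rangle=0$. So $\chi=\langle\cdot,y\rangle$ has the required properties.
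\end{proof}

\begin{coro}\label{criterion}
Let $\Sigma$ be a non-empty set of discrete valuations of a field $F$. Assume that their residue fields have characteristic different from $p$, contain $\zeta_p$, and are finite or Hilbertian. Assume that the groups $I_v$, for $v\in\Sigma$, have generators $\tau_v$ which form a null family and satisfy
\begin{equation}\label{product}
\sum_{v\in\Sigma}\chi(\tau_v)=0\qquad\text{for all }\chi\in H^1(G_F(p)).
\end{equation}
Then $G_F(p)$ is not absolute.
\end{coro}

\begin{proof}
By Lemma \ref{inertial} and Proposition \ref{local}, the family $(\tau_v)$ satisfies the hypotheses of Theorem \ref{approx}, for any choice of the index $0$. The conclusion of that theorem contradicts \eqref{product}.
\end{proof}

\subsection{Orderings}
In this subsection $p=2$. If $\sigma\in G_K$ is an involution, its fixed field is real closed and induces an ordering on $K$. An element $x\in K^\times$ is positive for this ordering if and only if $\langle\sigma,x\rangle=0$. Every ordering arises in this way.

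\begin{theo}\label{real}
In the situation of Theorem \ref{approx}, let $p=2$, and assume that each $\tau_i$ has a witness containing an involution. Let $\sigma_1,\dots,\sigma_m$ be involutions of $G$. Assume that for each $k$, the only element of $\overline{\sigma_k}+\overline C(\tau_0)$ which is the class of an involution is $\overline{\sigma_k}$. Then $\chi$ can be chosen so that, in addition, $\chi(\sigma_k)=0$ for all $k$.
\end{theo}

\begin{proof}
We may assume $m\ge1$. Keep $K$, $w_i$, $s$ and $S$ from the previous proof, now allowing $S$ to be empty. Keep also the elements $z_i$ of Step 1. Let $|\cdot|_k$ be the absolute value of the ordering defined by $\sigma_k$.

Fix $k$. The convex hull
\[
\cO=\{x\in K\mid |x|_k\le|y|_k\text{ for some }y\in\cO_0\}
\]
is a convex valuation ring containing $\cO_0$. Let $\psi\colon K^\times\to\F_2$ be a homomorphism which is trivial on $\cO^\times$. It lies in $\overline C(\tau_0)$, by Proposition \ref{valuation}$(ii)$. By the Baer--Krull theorem \cite[Theorem 2.2.5]{EP}, the sum $\overline{\sigma_k}+\psi$ is again the sign of an ordering, hence the class of an involution. So $\psi=0$, and the value group of $\cO$ is $2$-divisible.

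We claim that there is $z'_k\in K^\times$ with $w_0(sz_k'^2)\ge0$ and $|sz_k'^2|_k\ge1$. For this claim we may multiply $s$ by a square and assume $s\in\cO^\times$. Let $c\in\{s,s^{-1}\}$ belong to $\cO_0$. Choose $y\in\cO_0$ with $|y|_k\ge|c|_k^{-1}(1+|s|_k^{-1})$. Then $z_k'=cy$ satisfies $w_0(z_k')\geq|w_0(s)|$ and $|z_k'|_k\ge1+|s|_k^{-1}$, which proves the claim.

Now put
\[
t=s\Bigl(\sum_{i\in S}z_i^2+\sum_{k=1}^m z_k'^2\Bigr).
\]
By Proposition \ref{valuation}$(iii)$, every $w_i$ has a formally real residue field. So the value of a sum of squares is the least of the values of its terms, and is divisible by $2$. It follows that $t$ satisfies \eqref{goodt}. Moreover $|t|_k\ge1$ for all $k$.

Define $x$ and $y$ as in Step 3. Since $|x^3-x|_k\geq1$, we have $|x|_k>1$. So $x$, $x-1$ and $x+1$ have the same sign, and $y$ is positive. This gives $\langle\sigma_k,y\rangle=0$.
\end{proof}

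\section{Finitely generated fields}\label{sec fg}
We now produce product formulas, and deduce Theorem \ref{main}.

\subsection{Global fields}
Let $F$ be a global field with $\car F\neq p$. We call a place \emph{bad} if it is archimedean or divides $p$.

\begin{lemm}\label{selmer}
There are a cyclic extension $E/F$ of degree $p$ and an element $u\in E^\times\setminus E^{\times p}$ such that $v(u)\equiv0\pmod p$ at every finite place $v$ of $E$, and $u$ is a $p$-th power at every bad place of $E$.
\end{lemm}

\begin{proof}
Choose $m$ places of $F$ which are not bad and which split in $F(\zeta_p)$. By Lemma \ref{grunwald}, there is a cyclic extension $E/F$ of degree $p$ ramified at all of them. Let $U\subset F^\times$ be the group of elements which are units at all other finite places. Every valuation of $E$ takes values divisible by $p$ on $U$.

By the $S$-unit theorem, the image of $U$ in $F^\times/F^{\times p}$ has dimension at least $m-1$. Being a $p$-th power at the bad places of $F$ imposes a number of linear conditions which is bounded independently of $m$. The kernel of $F^\times/F^{\times p}\to E^\times/E^{\times p}$ is $H^1(\Gal(E/F),\mu_p(E))$, which has order at most $p$. So, for $m$ large, some $u\in U$ has the required properties.
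\end{proof}

\begin{prop}\label{global}
Let $E$ and $u$ be as in Lemma \ref{selmer}, and let $\Sigma$ be the set of places of $E$ at which $u$ is not a $p$-th power. Then $E$ and $\Sigma$ satisfy the hypotheses of Corollary \ref{criterion}. In particular, $G_F(p)$ is not absolute.
\end{prop}

\begin{proof}
An element which is a $p$-th power at every place is a $p$-th power \cite[Chapter IX, \S 1]{NSW}. So $\Sigma$ is not empty. It contains no bad place.

Let $v\in\Sigma$. Up to a $p$-th power, $u$ is a unit at $v$ whose residue is not a $p$-th power. So the residue field contains $\zeta_p$. By local class field theory, the reciprocity map $\rec_v$ identifies $E_v^\times/E_v^{\times p}$ with the Frattini quotient of $D_v$, and sends units into the image of $I_v$. Hence $\rec_v(u)$ is the class of a generator $\tau_v$ of $I_v$.

The family $(\tau_v)$ is null, since a character is ramified at finitely many places. For $v\notin\Sigma$, every character vanishes on $\rec_v(u)$. So Artin's reciprocity law $\sum_v\chi(\rec_v(u))=0$ is the relation \eqref{product}. Thus $G_E(p)$ is not absolute. It is an open subgroup of $G_F(p)$, which is therefore not absolute.
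\end{proof}

\begin{exem}
For $F=\Q$ and $p=2$, one can take $E=\Q(\sqrt{17\cdot89})$ and $u=17$. The argument uses no information on the structure of the dyadic decomposition groups.
\end{exem}

\subsection{Function fields}

\begin{prop}\label{curves}
Let $k$ be a Hilbertian field with $\car k\ne p$ and $\zeta_p\in k$. If $F$ is a function field in one variable over $k$, then $G_F(p)$ is not absolute.
\end{prop}

\begin{proof}
The places $v$ of $F/k$ are discrete valuations. Their residue fields are finite over $k$, hence Hilbertian \cite[Chapter 12]{FJ}. Let $\delta$ be the greatest common divisor of their degrees, and put $n_v=\deg(v)/\delta$. The set $\Sigma$ of places with $p\nmid n_v$ is not empty.

For $v\in\Sigma$, choose a generator $\tau_v$ of $I_v$ such that $\langle\tau_v,x\rangle\equiv n_vv(x)\pmod p$ for all $x\in F^\times$. These elements form a null family. Principal divisors have degree zero, so \eqref{product} holds. We conclude by Corollary \ref{criterion}.
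\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ If $F$ is finite or has characteristic $p$, then $G_F(p)$ is a free pro-$p$ group \cite[Chapter VI, \S 1]{NSW}. Such groups are projective, hence absolute \cite[Corollary 23.1.2]{FJ}.

Assume that $F$ is infinite and $\car F\neq p$. We argue by induction on the transcendence degree. If $F$ is global, Proposition \ref{global} applies. Otherwise, $F$ is a function field in one variable over an infinite finitely generated field $k$. Let $\kappa$ be the residue field of a place of $F/k$. By induction, $G_\kappa(p)$ is not absolute. By Proposition \ref{local}$(i)$, it embeds in $G_F(p)$. So $G_F(p)$ is not absolute.

$(ii)$ Let $t_1,\dots,t_d$ be a transcendence basis of $F$ over the given subfield $k_0$. Let $k$ be the algebraic closure of $k_0(t_1,\dots,t_{d-1})$ in $F$. It contains $\zeta_p$, and it is Hilbertian because $d\ge2$ \cite[Theorem 13.4.2]{FJ}. So Proposition \ref{curves} applies.
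\end{proof}

\begin{rema}
The bound in Theorem \ref{main}$(ii)$ is sharp. If $F$ has transcendence degree $1$ over an algebraically closed field, then $G_F(p)$ is free by Tsen's theorem. On the other hand, Proposition \ref{local}$(i)$ carries the conclusion to every field which has a discrete valuation whose residue field has one of the non-absolute groups above. Examples are $\Q_\ell(t)$ for $\ell\ne p$, and $\C((x,y,z))$.
\end{rema}

\section{A Pythagorean example}\label{sec pyt}
Let $F$ be the Pythagorean closure of $\Q(t)$. It is obtained by repeatedly adjoining square roots of sums of squares, and it is Galois over $\Q(t)$. The product formula used in this section counts the sign changes of a function on an interval.

We use two facts due to Becker \cite{Becker}. Let $\kappa$ be a field of characteristic zero and $\sigma$ an involution of $G_\kappa(2)$. Then $\langle\sigma,\cdot\rangle$ is the sign of an ordering of $\kappa$, and the centralizer of $\sigma$ has order $2$.

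\subsection{Valuations and orderings of $F$}
Fix transcendental real numbers $\alpha<0<\beta$. Let $\mathcal F$ be the field of real meromorphic functions defined near $[\alpha,\beta]$. A non-zero sum of squares in $\mathcal F$ is the product of the square of a rational function and an analytic function which is positive on $[\alpha,\beta]$. So it is a square. Thus $\mathcal F$ is Pythagorean, and we may regard $F$ as a subfield of $\mathcal F$.

Let $\xi\in[\alpha,\beta]$. If $\xi$ is transcendental, then $\ord_\xi$ is trivial on $\Q(t)$, hence on $F$. In particular, evaluation at $\alpha$ and at $\beta$ defines two archimedean orderings of $F$. Let $\sigma_\alpha,\sigma_\beta\in G_F(2)$ be involutions inducing them.

If $\xi$ is algebraic, then $\ord_\xi$ restricts to a discrete valuation $v_\xi$ of $F$. The equality $v_\xi=v_{\xi'}$ can hold only if $\xi$ and $\xi'$ are conjugate over $\Q$. Let $\Sigma$ be the set of valuations which are equal to $v_\xi$ for an odd number of points $\xi$. It contains $v_0$.

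For $v\in\Sigma$, let $\tau_v$ generate $I_v$, so that $\langle\tau_v,x\rangle\equiv v(x)\pmod2$. The family $(\tau_v)$ is null. A function changes sign exactly at its zeros and poles of odd order, so
\begin{equation}\label{sturm}
\chi(\sigma_\alpha)+\chi(\sigma_\beta)=\sum_{v\in\Sigma}\chi(\tau_v)\qquad\text{for all }\chi\in H^1(G_F(2)).
\end{equation}

\begin{lemm}\label{pytinertial}
For $v\in\Sigma$, the element $\tau_v$ is inertial with witness $D_v$, and $D_v$ contains an involution.
\end{lemm}

\begin{proof}
Let $v=v_\xi$. Its residue field $\kappa$ is a subfield of $\R$. So $G_\kappa(2)$ contains an involution, and so does $D_v\simeq I_v\rtimes G_\kappa(2)$.

Since $F/\Q(t)$ is Galois, $\kappa$ is Galois over $\Q(\xi)$. By Weissauer's theorem, $\kappa(\sqrt{-1})$ is Hilbertian. By Lemma \ref{hilbert}, the group $G_\kappa(2)$ is infinite, and each of its abelian normal subgroups meets $G_{\kappa(\sqrt{-1})}(2)$ trivially. Such a subgroup has order at most $2$. It is trivial, because $G_\kappa(2)$ has no central involution.
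\end{proof}

\begin{lemm}\label{pytseparate}
Let $\sigma\in\{\sigma_\alpha,\sigma_\beta\}$, and let $g\in D_{v_0}$ be such that $\overline g\neq0$. Then $\overline\sigma+\overline g$ is not the class of an involution.
\end{lemm}

\begin{proof}
We denote by $<$ the ordering defined by $\sigma$. By Hensel's lemma, $\langle g,1-x\rangle=0$ whenever $v_0(x)>0$.

Choose $x$ with $\langle g,x\rangle=1$. After multiplying $x$ by an even power of $t$, we may assume $v_0(x)>0$. If $x<0$, we multiply it by $1-Nt^2$ for a large integer $N$. We then multiply it by the square of a large integer. These operations preserve the two previous conditions, and they give $x>1$.

Now $\overline\sigma+\overline g$ takes the value $1$ on both $x$ and $1-x$. It cannot be the sign of an ordering, since the sum of two negative elements is not $1$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{pyt}]
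Suppose that $G_F(2)$ is absolute. By Proposition \ref{local} and Lemmas \ref{pytinertial} and \ref{pytseparate}, Theorem \ref{real} applies to the family $(\tau_v)_{v\in\Sigma}$, the index $v_0$ and the involutions $\sigma_\alpha,\sigma_\beta$. It gives a character for which the left side of \eqref{sturm} is $0$ and the right side is $1$. This is a contradiction.
\end{proof}

\section{Embedding problems}\label{sec emb}
Let $F$ be a global field with $\car F\ne p$ and $\zeta_p\in F$. Let $P$ be a Sylow $p$-subgroup of $G_F$, and let $\pi\colon P\to G_F(p)$ be the restriction, which is onto. By Theorem \ref{main}, the map $\pi$ has no section. Since $G_F(p)$ is not finitely generated, this does not formally give an obstruction at a finite level. We obtain one by a limit argument.

\subsection{The setting}
Let $U_1\supset U_2\supset\cdots$ be open normal subgroups of $P$ with trivial intersection. Consider the embedding problems
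\[
G_F\longrightarrow G_F(p)/\pi(U_j)\longleftarrow P/U_j.
\]
Each of them has a solution on $P$. By continuity, this solution extends to an open subgroup containing $P$, whose index is prime to $p$. To prove Theorem \ref{emb}, it is therefore enough to show that one of these problems has no solution on $G_F$. We assume the contrary. Let $\rho_j\colon G_F(p)\to P/U_j$ be solutions.

Take $E$, $u$, $\Sigma$ and $(\tau_v)$ from Proposition \ref{global}. The character $a=\langle\cdot,u\rangle$ of $G_E(p)$ is unramified at all finite places, and locally trivial outside $\Sigma$. For $v\in\Sigma$, let $q_v$ be the order of the residue field and let $\varphi_v\in D_v$ be a lift of Frobenius. Then
\[
\varphi_v\tau_v\varphi_v^{-1}=\tau_v^{q_v},\qquad a(\tau_v)=0,\qquad a(\varphi_v)\neq0.
\]
Let $K$ be the fixed field of $P_E=\pi^{-1}(G_E(p))$. For $j$ large, $\rho_j$ maps $G_E(p)$ into $P_E/U_j$. So each $y\in K^\times$ gives, for $j$ large, a character $\chi_{y,j}=\langle\rho_j(\cdot),y\rangle$ of $G_E(p)$.

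Let $(v_j)$ be a sequence in $\Sigma$, indexed by an infinite set of integers $j$. After passing to a subsequence, we may assume that lifts to $P$ of $\rho_j(\tau_{v_j})$ and $\rho_j(\varphi_{v_j})$ converge to elements $\tau,\varphi\in P_E$, and that $q_{v_j}$ converges to some $q\in1+p\Z_p$. We call $\tau$ a \emph{limit element} of the sequence. We have
\begin{equation}\label{limit}
\varphi\tau\varphi^{-1}=\tau^q,\qquad a(\tau)=0,\qquad a(\varphi)\ne0,\qquad \pi(\tau)=\lim_j\tau_{v_j}.
\end{equation}

\begin{lemm}\label{limitinertia}
Let $\tau$ be a limit element such that $\langle\tau,y\rangle\neq0$ for some $y\in K^\times$. Then $\tau$ lies in the inertia group of a place $w$ of $E^{\sep}$ above a place of $\Sigma$.
\end{lemm}

\begin{proof}
Put $\chi=\langle\cdot,y\rangle$ and $D=\langle\tau,\varphi\rangle$. The group $D$ is a quotient of $\Z_p\rtimes\Z_p$, where the generator of the second factor acts on the first by $q$. The second cohomology group of this semi-direct product is $\F_p$, and the pull-back of $\chi\cup a$ to it is $\pm\chi(\tau)a(\varphi)\neq0$. So $\chi\cup a$ is a non-zero Brauer class of the fixed field $L$ of $D$.

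The local-global principle for the Brauer group holds for all separable algebraic extensions of $E$, by passage to the limit. Hence $\chi\cup a$ is non-zero on the decomposition group $D_w\subset D$ of some place $w$. In particular, $a$ is non-zero on $D_w$, so $w$ lies above $\Sigma$. As $a$ is unramified, $a\cup a$ vanishes on $D_w$. Thus $\chi$ and $a$ are linearly independent on $D_w$. Since $D$ has two generators, it follows that $D_w=D$.

The inertia subgroup of $D_w$ is non-trivial, since $D_w$ is not procyclic. It is therefore isomorphic to $\Z_p$, and the quotient of $D_w$ by it acts faithfully on it. As in Lemma \ref{inertial}, it contains every abelian normal subgroup of $D_w$. So it contains $\langle\tau\rangle$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{emb}]
Fix $v_0\in\Sigma$. Start from a uniformizer at $v_0$ and multiply it by a suitable $p$-th power. We obtain $s\in E^\times$ with $v_0(s)=1$ such that every other $v\in\Sigma$ satisfies $v(s)\le0$ or $v(s)\equiv0\pmod p$. By Lemma \ref{root}, there is $x\in K$ with $f(x)=s$. Let $Y$ be the finite set of quotients $(x-r)/(x-r')$, with $r\neq r'$ in $R$. We prove two claims.

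\emph{Claim 1. For $j$ large, $\chi_{y,j}(\tau_{v_0})\ne0$ for some $y\in Y$.}

Otherwise, the constant sequence $v_0$ has a limit element $\tau$ with $\langle\tau,y\rangle=0$ for all $y\in Y$. We have $\pi(\tau)=\tau_{v_0}$, so $\langle\tau,s\rangle\neq0$. By Lemma \ref{limitinertia}, $\tau$ lies in the inertia group of a place $w$ above $\Sigma$. By Proposition \ref{local}$(ii)$ and $(iii)$, this place lies above $v_0$. Thus $w(s)>0$, and Lemma \ref{root} gives $y\in Y$ with $w(y)=w(s)$. Then $\langle\tau,y\rangle=\langle\tau,s\rangle\ne0$, a contradiction.

\emph{Claim 2. For $j$ large, $\chi_{y,j}(\tau_v)=0$ for all $y\in Y$ and all $v\in\Sigma\setminus\{v_0\}$.}

Otherwise, there are $y\in Y$ and a sequence of places $v_j\neq v_0$ with a limit element $\tau$ such that $\langle\tau,y\rangle\neq0$. By Lemma \ref{limitinertia}, $\tau$ lies in the inertia group of a place $w$ above some $v\in\Sigma$. Then $w(y)\neq0$. By Lemma \ref{root}, we have $w(s)>0$ and $w(y)=\pm w(s)$, so $\langle\tau,s\rangle\neq0$. Hence $v(s)$ is positive and prime to $p$. This forces $v=v_0$, and $\pi(\tau)$ generates an inertia group at $v_0$.

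By \eqref{limit}, every character of $G_E(p)$ which is ramified at $v_0$ is ramified at $v_j$ for $j$ large. Applied to $\langle\cdot,s\rangle$, this confines the $v_j$ to a finite set. Lemma \ref{grunwald} then gives a character which is ramified at $v_0$ and at no other place of this set, a contradiction.

For $j$ large, the two claims give $y\in Y$ such that $\sum_{v\in\Sigma}\chi_{y,j}(\tau_v)\neq0$. This contradicts the product formula \eqref{product} of Proposition \ref{global}.
\end{proof}

\end{document}
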